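\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{exam}[subsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\tilJ}{\widetilde{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
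\newcommand{\bCl}{\overline{\Cl}}

\title[Orbital integrals and zeta functions by double counting]{Orbital integrals and zeta functions of orders by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E35; Secondary 11R54}
\keywords{Zeta functions of orders; Orbital integrals}

\begin{document}

\begin{abstract}
We give short proofs of Yun's estimate for orbital integrals on $\GL(n)$ and of his theorem on the Dedekind zeta function of an order. The local functional equation behind both is obtained by counting pairs formed by a lattice and an integral vector in it. No Fourier analysis is used in this step, and the rationality of the local zeta function comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
This note reproves the two main results of Yun's paper \cite{Y}. One gives the poles, residues and functional equation of the zeta function of an order in a number field. The other bounds orbital integrals for $\GL(n)$ from above and below by explicit polynomials. Yun deduces both from a theorem about orders over a local field. Our main contribution is an elementary proof of that local theorem.

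\subsection{The zeta function of an order}
Let $R$ be an order in a number field $E$ with $r_1$ real and $r_2$ complex places. Write $D_R$ for the absolute value of its discriminant and $R^\vee=\Hom_\ZZ(R,\ZZ)$. Following \cite{Y}, put
\begin{equation*}
\Lambda_R(s)=D_R^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}\bigl((2\pi)^{1-s}\Gamma(s)\bigr)^{r_2}\sum_{M\subset R^\vee}[R^\vee:M]^{-s},
\end{equation*}
where $M$ runs through the nonzero $R$-submodules. Throughout, $[A:B]=\#(A/B)$.

Let $\bCl(R)$ be the set of all fractional $R$-ideals modulo $E^\times$. The group $\Cl(R)$ of invertible classes acts on it by multiplication; we write $[M]$ for the class of $M$ and $\{M\}$ for the orbit of $[M]$. Put $\Aut(M)=\{x\in E^\times\mid xM=M\}$ and
\[
\kappa_E=2^{r_1}(2\pi)^{r_2}\Reg_E/\#\calO^\times_{E,\textup{tors}},
\]
where $\Reg_E$ is the regulator.

\begin{theorem}[{\cite[Theorem 1.2]{Y}}]\label{th:global}
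The function $\Lambda_R(s)$ extends meromorphically to $\CC$ and has the following properties.
\begin{enumerate}
\item It is holomorphic apart from simple poles at $0$ and $1$, and
\begin{multline*}
-\Res_{s=0}\Lambda_R(s)=\Res_{s=1}\Lambda_R(s)\\
=\kappa_E\,\#\Cl(R)\sum_{\{M\}\in\Cl(R)\backslash\bCl(R)}\frac{[\calO_E^\times:\Aut(M)]}{\#\Stab_{\Cl(R)}([M])}.
\end{multline*}
\item $\Lambda_R(s)=\Lambda_R(1-s)$.
\end{enumerate}
\end{theorem}

Zeta functions of lattices over orders go back to Solomon \cite{So}. Bushnell and Reiner \cite{BR} showed by zeta integrals that each Euler factor is a polynomial multiple of the factor for a maximal order, and \cite{Y} also traces the residue formula to their work. Algebraic proofs of polynomiality were given by Huang and Jiang \cite{HJ} in the commutative case and by Lynch \cite{Ly2} in general. Functional equations for nonmaximal orders and singular curves were studied earlier by Galkin \cite{Ga}, Green \cite{Gr} and St\"ohr \cite{St}. Yun's functional equation is extended to higher rank in \cite{HJ}, again by harmonic analysis.

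\subsection{Orbital integrals}\label{ss:oi}
Now let $F$ be a non-archimedean local field of any characteristic, with integers $\calO_F$, uniformizer $\pi$ and residue field $k=\FF_q$. Put $G=\GL(n)$ and $\frg=\mathfrak{gl}(n)$. For a regular semisimple $\gamma\in\frg(F)$ with centralizer $T_\gamma$, set
\begin{equation*}
O_\gamma=\int_{T_\gamma(F)\backslash G(F)}\one_{\frg(\calO_F)}(g^{-1}\gamma g)\,\frac{dg}{dt}.
\end{equation*}
The measures give volume one to $G(\calO_F)$ and to the maximal compact subgroup of $T_\gamma(F)$. (This is the integral treated in \cite[\S4]{Y}; in \cite[\S1.3]{Y} the test function is printed as $\one_{G(\calO_F)}$.)

Suppose that the characteristic polynomial $f$ of $\gamma$ lies in $\calO_F[z]$, and let $f=\prod_if_i$ be its factorization into monic irreducibles. Then $R=\calO_F[z]/(f)$ is an order in $E=F[z]/(f)$, and $R_i=\calO_F[z]/(f_i)$ is a local order in the field $E_i=F[z]/(f_i)$. Let $q^{d_i}$ and $q^{d_ir_i}$ be the sizes of the residue fields of $R_i$ and $\calO_{E_i}$. Define $\delta$, $\delta_i$ and $\rho(\gamma)$ by
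\begin{equation*}
[\calO_E:R]=q^\delta,\qquad[\calO_{E_i}:R_i]=q^{d_i\delta_i},\qquad\rho(\gamma)=\delta-\sum_id_i\delta_i.
\end{equation*}

\subsection{The bounding polynomials}
For a partition $\lambda$, possibly empty, let $|\lambda|$, $\ell(\lambda)$ and $m_1(\lambda)$ be its size, its number of parts and its number of parts equal to $1$. For integers $e\geq0$ and $r\geq1$, Yun's polynomials are
\begin{align*}
M_{e,r}(x)&=\sum_{|\lambda|\leq e,\ m_1(\lambda)<r}x^{e-\ell(\lambda)}+\sum_{e-r\leq|\lambda|<e}x^{|\lambda|-\ell(\lambda)},\\
N_{e,r}(x)&=\sum_{0\leq j\leq e,\ j<r}x^{e-j}+\min(r,e).
\end{align*}
Both are monic of degree $e$ with nonnegative integer coefficients. Hence the two bounds below are polynomials in $q$ of the same kind, of degree $\delta$.

\begin{theorem}[{\cite[Theorem 1.5]{Y}}]\label{th:main}
Let $\gamma\in\frg(F)$ be regular semisimple with characteristic polynomial in $\calO_F[z]$. Then
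\begin{equation*}
q^{\rho(\gamma)}\prod_iN_{\delta_i,r_i}(q^{d_i})\leq O_\gamma\leq q^{\rho(\gamma)}\prod_iM_{\delta_i,r_i}(q^{d_i}).
\end{equation*}
\end{theorem}

For lower bounds obtained by a different method, that of smooth integral models, see Cho, Kang and Lee \cite{CKL}.

\subsection{Method of proof}
The local statement is Theorem \ref{th:local}. It says that a normalized zeta function $\tilJ_R(s)$ is a Laurent polynomial in $q^{-s}$, is invariant under $s\mapsto1-s$, and counts lattices at $s=0$. The proof in \cite{Y} splits $\tilJ_R$ according to ideal classes and writes each piece as a zeta integral. It then shows that each piece is a Laurent polynomial, computes Fourier transforms, and invokes Tate's local functional equation. We use instead the identity
\begin{equation}\label{key}
\sum_M\vol(M\cap\calO_E)\vol(M)^{-s}=\vol(\calO_E^\times)\,\zeta_E(s)\,\zeta_E(1-s)\,\tilJ_R(s)
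\end{equation}
for $0<s<1$, where $M$ runs over \emph{all} fractional ideals and $\zeta_E$ is the local zeta function of $\calO_E$. It is proved by one interchange of a sum and an integral. Replacing $M$ by its dual exchanges $s$ and $1-s$ on the left, which gives the functional equation. A power series with this symmetry has to terminate, so polynomiality needs no argument of its own.

We have not found \eqref{key} in the literature, but it has two clear precedents. Tate \cite[\S2.4]{T} also proves a functional equation by showing that a product of two zeta functions, at $s$ and at $1-s$, is symmetric. And the duality formula \eqref{dual} is the standard local form of Riemann--Roch; duality of fractional ideals is likewise the basis of St\"ohr's treatment of curves \cite{St}.

The passage from the local theorem to Theorems \ref{th:global} and \ref{th:main} follows Yun's plan, with full proofs. In particular, Lemma \ref{l:Levi}, formula \eqref{fold} and the manipulation of partitions in \S\ref{ss:bounds} are his. We shorten two steps. The residue is found by counting orbits of $\calO_E^\times$, without id\`eles. The ideals of $R_i$ are counted by an induction inside $R_i$, which replaces an unramified base change and a coefficientwise analysis of ideals in $\calO_F[[z]]$. The only substantial result we quote is the classical case $R=\calO_E$ of Theorem \ref{th:global}, and Theorem \ref{th:main} does not depend on it.

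\section{Local zeta functions of orders}\label{s:local}

\subsection{The setup}
Let $F$ be as in \S\ref{ss:oi}. Let $E=\prod_iE_i$ be any finite product of finite extensions of $F$, with residue degrees $n_i$. Normalize the Haar measure on $E$ by $\vol(\calO_E)=1$. Multiplication by $x\in E^\times$ scales volumes by $|x|=|N_{E/F}(x)|_F$. Fix a subgroup $\Lambda$ with $E^\times=\Lambda\times\calO_E^\times$, such as the one generated by uniformizers of the $E_i$. Each fractional $\calO_E$-ideal has a unique generator in $\Lambda$, so for $s>0$
\begin{equation*}
\zeta_E(s):=\sum_{\alpha\in\Lambda\cap\calO_E}|\alpha|^s=\prod_i(1-q^{-n_is})^{-1}.
\end{equation*}

Let $R$ be an order, that is, an $\calO_F$-subalgebra of $\calO_E$ of finite index $q^\delta$. Let $X_R$ be the set of fractional $R$-ideals, that is, of $R$-stable $\calO_F$-lattices in $E$. The group $\Lambda$ acts freely on $X_R$, and
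\[
Y_R=\{M\in X_R\mid\calO_EM=\calO_E\}
\]
is a set of representatives for the orbits. Put $c=\pi^\delta$. Since $c\calO_E\subset R$, every $M\in Y_R$ satisfies the usual conductor bound
\begin{equation}\label{sandwich}
c\calO_E=c\calO_EM\subset M\subset\calO_E.
\end{equation}
In particular $\#Y_R=\#(\Lambda\backslash X_R)$ is finite.

\subsection{Duality}
As $\calO_E$ is a product of discrete valuation rings, the $\calO_E$-module $\Hom_{\calO_F}(\calO_E,\calO_F)$ is free of rank one. Extend a generator to an $F$-linear map $\tau:E\to F$, and put
\[
M^\vee=\{x\in E\mid\tau(xM)\subset\calO_F\}\cong\Hom_{\calO_F}(M,\calO_F).
\]
This defines an involution of $X_R$ which reverses inclusions, preserves indices and fixes $\calO_E$. Thus $\vol(M^\vee)=\vol(M)^{-1}$ and $M^\vee\cap\calO_E=(M+\calO_E)^\vee$. Using $(M+\calO_E)/\calO_E\cong M/(M\cap\calO_E)$ we obtain
\begin{equation}\label{dual}
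\vol(M^\vee\cap\calO_E)=\frac1{\vol(M+\calO_E)}=\frac{\vol(M\cap\calO_E)}{\vol(M)}.
\end{equation}

\subsection{The local zeta function}
Define
\begin{equation*}
J_R(s)=\sum_{M\in X_R,\ M\subset R^\vee}[R^\vee:M]^{-s},\qquad\tilJ_R(s)=q^{\delta s}\frac{J_R(s)}{\zeta_E(s)}.
\end{equation*}
Formally, $\tilJ_R(s)=q^{\delta s}P_R(q^{-s})$ for a power series $P_R(t)\in1+t\ZZ[[t]]$. The condition $M\subset R^\vee$ is equivalent to $1\in M^\vee$, and then $[R^\vee:M]=[M^\vee:R]=q^\delta\vol(M^\vee)$. Summing over the duals, we get
\begin{equation}\label{contain}
\zeta_E(s)\tilJ_R(s)=\sum_{M\in X_R,\ 1\in M}\vol(M)^{-s}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.5]{Y}}]\label{th:local}
For every order $R$ in $E$:
\begin{enumerate}
\item $P_R(t)$ is a polynomial of degree $2\delta$;
\item $\tilJ_R(0)=\tilJ_R(1)=\#Y_R$;
\item $\tilJ_R(s)=\tilJ_R(1-s)$, that is, $P_R(t)=(qt^2)^\delta P_R(q^{-1}t^{-1})$.
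\end{enumerate}
\end{theorem}

\begin{exam}
Here is \eqref{key} in a small case. Let $E/F$ be ramified quadratic and $R=\calO_F+\pi\calO_E$. Then $Y_R$ consists of $\calO_E$ and the $q$ sublattices of index $q$ other than the maximal ideal. Each $\Lambda$-orbit has one member of each volume $q^m$. It meets $\calO_E$ in volume $\min(1,q^m)$, except that in the last $q$ orbits the value for $m=0$ is $q^{-1}$. The orbit of $\calO_E$ contributes $Z_0=(1-q^{-1})\zeta_E(s)\zeta_E(1-s)$ to the left side of \eqref{key}, so the total is $(q+1)Z_0-(q-1)$. Dividing by $Z_0$ gives $\tilJ_R(s)=q^s+q^{1-s}$.
\end{exam}

The proof of the theorem uses two lemmas. In both, $s$ is real and all terms are positive, so sums and integrals may be rearranged freely.

\begin{lemma}\label{l:conv}
The series $J_R(s)$ converges for $s>0$, and $\tilJ_R(s)\to\#Y_R$ as $s\to0^+$.
\end{lemma}
\begin{proof}
Write the elements of $X_R$ as $\alpha^{-1}M$ with $\alpha\in\Lambda$ and $M\in Y_R$. Then \eqref{contain} reads
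\[
\zeta_E(s)\tilJ_R(s)=\sum_{M\in Y_R}\vol(M)^{-s}\sum_{\alpha\in\Lambda\cap M}|\alpha|^s.
\]
By \eqref{sandwich}, $\vol(M)^{-s}$ lies between $1$ and $|c|^{-s}$, and the inner sum lies between $|c|^s\zeta_E(s)$ and $\zeta_E(s)$. Hence $|c|^s\,\#Y_R\leq\tilJ_R(s)\leq|c|^{-s}\,\#Y_R$.
\end{proof}

\begin{lemma}\label{l:key}
For $0<s<1$, the identity \eqref{key} holds and $\tilJ_R(s)=\tilJ_R(1-s)$.
\end{lemma}
\begin{proof}
Let $Z(s)=\sum_{M\in X_R}\vol(M\cap\calO_E)\vol(M)^{-s}$. Almost every $x\in\calO_E$ lies in $E^\times$, and multiplication by such an $x$ carries the fractional ideals containing $1$ bijectively to those containing $x$. Therefore
\[
Z(s)=\int_{\calO_E}\sum_{M\ni x}\vol(M)^{-s}\,dx=\int_{\calO_E}|x|^{-s}\,dx\cdot\sum_{M\ni1}\vol(M)^{-s}.
\]
Splitting the last integral over the cosets $\alpha\calO_E^\times$ shows that it equals $\vol(\calO_E^\times)\zeta_E(1-s)$. With \eqref{contain}, this is \eqref{key}. By \eqref{dual}, the term of $Z(s)$ indexed by $M^\vee$ is $\vol(M\cap\calO_E)\vol(M)^{s-1}$, which is the term of $Z(1-s)$ indexed by $M$. So $Z(s)=Z(1-s)$, and \eqref{key} gives the same symmetry for $\tilJ_R$.
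\end{proof}

\subsection{Proof of Theorem \ref{th:local}}
Write $P_R(t)=\sum_ja_jt^j$, with $a_j=0$ for $j<0$. By Lemma \ref{l:conv} this series converges for $|t|<1$. Hence $P_R(t)$ and $(qt^2)^\delta P_R(q^{-1}t^{-1})$ are holomorphic on the annulus $q^{-1}<|t|<1$. By Lemma \ref{l:key} they agree on the interval $(q^{-1},1)$, so their Laurent coefficients agree:
\begin{equation}\label{coeff}
a_{2\delta-j}=q^{\delta-j}a_j\qquad(j\in\ZZ).
\end{equation}
Thus $a_j=0$ for $j>2\delta$, and $a_{2\delta}=q^\delta$. This proves (1) and (3). Part (2) follows from (3) and the limit in Lemma \ref{l:conv}. \qed

\section{Dedekind zeta functions of orders}

\subsection{Localization}
In this section $R$ is an order in a number field $E$. For a prime $p$, a subscript $p$ denotes $\otimes_\ZZ\ZZ_p$, so that \S\ref{s:local} applies to $R_p\subset E_p$ with $F=\QQ_p$. The map $M\mapsto(M_p)_p$ identifies fractional $R$-ideals with families of fractional $R_p$-ideals that equal $R_p$ for almost all $p$. If $p\nmid[\calO_E:R]$, then $\tilJ_{R_p}=1$ and $\#Y_{R_p}=1$. So $y=\prod_p\#Y_{R_p}$ is a positive integer.

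\begin{lemma}\label{l:class}
The set $\bCl(R)$ is finite, and
\[
y\cdot\#\Cl(\calO_E)=\sum_{[M]\in\bCl(R)}[\calO_E^\times:\Aut(M)].
\]
\end{lemma}
\begin{proof}
Let $\fra$ run through representatives of $\Cl(\calO_E)$, and let $Y(\fra)$ be the set of fractional $R$-ideals $M$ with $\calO_EM=\fra$. Each $\fra_p$ is principal, so $\#Y(\fra)=y$. A class $[M]$ meets exactly one $Y(\fra)$. The intersection is a single $\calO_E^\times$-orbit, with stabilizer $\Aut(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}
We use Hecke's theorem and the class number formula \cite[\S\S4.4--4.5]{T}: the function $\Lambda_{\calO_E}(s)$ is meromorphic on $\CC$ and invariant under $s\mapsto1-s$, its only poles are simple ones at $0$ and $1$, and its residue at $1$ is $\kappa_E\#\Cl(\calO_E)$.

By localization, the Dirichlet series in $\Lambda_R(s)$ equals $\prod_pJ_{R_p}(s)$. Since $D_R=[\calO_E:R]^2D_{\calO_E}$, we get for $\textup{Re}(s)>1$
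\[
\Lambda_R(s)=\Lambda_{\calO_E}(s)\prod_{p\,\mid\,[\calO_E:R]}\tilJ_{R_p}(s).
\]
By Theorem \ref{th:local}, the finite product is entire, is invariant under $s\mapsto1-s$, and takes the value $y$ at $0$ and $1$. This gives the continuation, the functional equation and the poles, with residue $\kappa_E\,y\,\#\Cl(\calO_E)$ at $1$ and its negative at $0$. To obtain the stated formula, group the terms in Lemma \ref{l:class} by $\Cl(R)$-orbits. The orbit of $[M]$ has $\#\Cl(R)/\#\Stab_{\Cl(R)}([M])$ elements, and multiplying $M$ by an invertible ideal does not change $\Aut(M)$. \qed

\section{Estimates for orbital integrals}

We return to the notation of \S\ref{ss:oi} and prove Theorem \ref{th:main}.

\subsection{From integrals to lattices}
The action of $\gamma$ makes $F^n$ a free $E$-module of rank one. Identify it with $E$, so that $T_\gamma(F)=E^\times$. Under $g\mapsto g\calO_F^n$, the cosets $gG(\calO_F)$ with $g^{-1}\gamma g\in\frg(\calO_F)$ correspond to the elements of $X_R$. The discrete subgroup $\Lambda\subset E^\times$ has covolume one, so the integral $O_\gamma$ may be taken over $\Lambda\backslash G(F)$. As $\Lambda$ acts freely on $X_R$, each orbit contributes $1$. Hence
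\begin{equation}\label{OY}
O_\gamma=\#Y_R.
\end{equation}

\subsection{Reduction to the elliptic case}
For a monic separable $g\in\calO_F[z]$, write $R_g=\calO_F[z]/(g)$ and $E_g=F[z]/(g)$. The next lemma is the usual parabolic descent, proved as in \cite[Lemma 4.9]{Y}.

\begin{lemma}\label{l:Levi}
If $g,h\in\calO_F[z]$ are monic and $gh$ is separable, then
\[
\frac{\#Y_{R_{gh}}}{\#Y_{R_g}\cdot\#Y_{R_h}}=|\Res(g,h)|_F^{-1}=[R_g\times R_h:R_{gh}],
\]
where $\Res(g,h)$ is the resultant.
\end{lemma}
\begin{proof}
To a $z$-stable lattice $M\subset E_g\times E_h$ attach $M_1=M\cap E_g$ and the projection $M_2$ of $M$ to $E_h$. This defines a map $X_{R_{gh}}\to X_{R_g}\times X_{R_h}$ which commutes with the free actions of $\Lambda$. Viewing $M/M_1$ as a graph identifies the fiber over $(M_1,M_2)$ with $\Hom_{\calO_F[z]}(M_2,E_g/M_1)$. This group is the kernel of $\epsilon:\phi\mapsto z\phi-\phi z$ on $W/W_0$, where $W=\Hom_F(E_h,E_g)$ and $W_0=\Hom_{\calO_F}(M_2,M_1)$. The eigenvalues of $\epsilon$ on $W$ are the differences between roots of $g$ and roots of $h$. So every fiber has $[\epsilon^{-1}W_0:W_0]=|\Res(g,h)|_F^{-1}$ elements, which proves the first equality. The second holds because $(R_g\times R_h)/R_{gh}\cong R_g/hR_g$.
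\end{proof}

Applying the lemma repeatedly and using \eqref{OY}, we find
\[
O_\gamma=q^{\rho(\gamma)}\prod_i\#Y_{R_i},\qquad\rho(\gamma)=\sum_{i<j}\val_F\Res(f_i,f_j).
\]
Fix $i$ and abbreviate $S=R_i$, $Q=q^{d_i}$, $e=\delta_i$ and $r=r_i$. It remains to show that $N_{e,r}(Q)\leq\#Y_S\leq M_{e,r}(Q)$.

\subsection{From lattices to ideals}
Let $h_j$ be the number of ideals of $S$ of colength $j$, that is, of index $Q^j$. All sequences below are understood to vanish for $j<0$. The functional on $S$ that extracts the coefficient of $z^{\deg f_i-1}$ generates $\Hom_{\calO_F}(S,\calO_F)$, since its Gram matrix in the power basis is antitriangular with ones on the antidiagonal. Thus $S^\vee\cong S$, and
\[
P_S(t)=\sum_jb_jt^{d_ij},\qquad b_j=h_j-h_{j-r}.
\]
Relation \eqref{coeff} for $S$ says that $b_{2e-j}=Q^{e-j}b_j$. In $\#Y_S=P_S(1)=\sum_{j\geq e}b_j+\sum_{j<e}b_j$, apply this relation to the first sum and let the second telescope. The result is
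\begin{equation}\label{fold}
\#Y_S=\Phi(h):=\sum_{j=0}^eQ^{e-j}(h_j-h_{j-r})+\sum_{j=e-r}^{e-1}h_j.
\end{equation}
The linear form $\Phi$ involves only $h_0,\dots,h_e$, and the coefficient of $h_j$ is at least $Q^{e-j}-Q^{e-j-r}>0$. So bounds on the $h_j$ give bounds on $\#Y_S$.

\begin{prop}\label{p:ideals}
For all $j\geq0$,
\[
1\leq h_j\leq H_j:=\sum_{|\lambda|=j}Q^{j-\ell(\lambda)}.
\]
\end{prop}

The number $H_j$ is the exact count for a two-dimensional regular local ring, due to Lustig \cite{Lu}; see also \cite[Proposition 4.13]{Y}. Slicing an ideal along one parameter is a familiar way to obtain it (compare \cite{Ly1}). We need only the inequality, so we need not decide which slices occur.

\begin{proof}
A composition series of $S/\pi^jS$ shows that $h_j\geq1$.

For an ideal $I$ of finite colength, let $I'=\{a\in S\mid\pi a\in I\}$, and let $m(I)$ be the colength of $I+\pi S$. As $S$ is local, $m(I)>0$ unless $I=S$. We have $I\subset I'$, so $m(I)\geq m(I')$. Multiplication by $\pi$ gives $S/I'\cong(I+\pi S)/I$, so passing from $I$ to $I'$ lowers the colength by $m(I)$. Hence $\mu=(m(I),m(I'),m(I''),\dots)$ is a partition of the colength of $I$. Call it the type of $I$.

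We claim that at most $Q^{m(I')}$ ideals $I$ have a given $I'$ and a given $m(I)$. The ring $S/\pi S$ is a local quotient of $k[z]$, so its ideals are principal and form a chain. Thus $m(I)$ determines $I+\pi S$, say $I+\pi S=(\pi,u)$. Choose $a\in S$ with $u-\pi a\in I$. Since $I\cap\pi S=\pi I'$, we have
\[
I=\pi I'+(u-\pi a)S,
\]
so $I$ is determined by the class of $a$ in $S/I'$. Because $I\subset I'$, this class solves $\pi a=u$ in $S/I'$. The kernel of $\pi$ on the finite group $S/I'$ has the same order as its cokernel, namely $Q^{m(I')}$. This proves the claim.

By induction, at most $Q^{\mu_2+\mu_3+\cdots}=Q^{|\mu|-\mu_1}$ ideals have type $\mu=(\mu_1,\mu_2,\dots)$. Now sum over $|\mu|=j$ and take $\lambda$ to be the transpose of $\mu$.
\end{proof}

\subsection{The two bounds}\label{ss:bounds}
By \eqref{fold} and Proposition \ref{p:ideals},
\[
\Phi(1,1,\dots)\leq\#Y_S\leq\Phi(H_0,H_1,\dots).
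\]
The left side is $N_{e,r}(Q)$ by definition. For the right side, note that appending $r$ parts equal to $1$ preserves $|\lambda|-\ell(\lambda)$. It matches the partitions of $j-r$ with the partitions of $j$ having $m_1\geq r$. Therefore
\[
H_j-H_{j-r}=\sum_{|\lambda|=j,\ m_1(\lambda)<r}Q^{j-\ell(\lambda)},
\]
and the two sums in $\Phi(H_0,H_1,\dots)$ are the two sums defining $M_{e,r}(Q)$. This proves Theorem \ref{th:main}. \qed

\end{document}
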